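\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ev}{\mathsf{ev}}
\newcommand{\at}{\mathsf{t}}
\newcommand{\af}{\mathsf{f}}
\newcommand{\True}{\mathsf{tt}}
\newcommand{\False}{\mathsf{ff}}
\newcommand{\gate}{\mathsf{gate}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\lin}{\mathit{in}}
\newcommand{\lmid}{\mathit{mid}}
\newcommand{\lout}{\mathit{out}}

\title{It Is Undecidable Whether a Macro Tree Transducer Can Be Realized by an Attributed Tree Transducer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Undecidability of Attributed Definability}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We prove that it is undecidable whether the translation of a given (total deterministic) macro tree transducer can be realized by an attributed tree transducer. This holds already for transducers with only two possible outputs. The reason is a new result on tree-walking automata: it is undecidable whether a regular tree language is accepted by a deterministic tree-walking automaton, even if the language is given by a nondeterministic one. Undecidability was previously known for the problem of \emph{separating} two regular tree languages by such an automaton. We pass from separation to definability by means of Boolean formulas whose gates have a hidden type. The main tool is a lower bound, proved with Brauer diagrams, which shows that an automaton evaluating arbitrarily deep formulas has to connect the two arguments of each disjunction directly.
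\end{abstract}

\section{Introduction}

Attribute grammars~\cite{Knu68} are among the oldest formalisms for translating trees. Their uninterpreted version is the attributed tree transducer (``att'') of F\"ul\"op~\cite{Ful81}. An att has no stack: each branch of its output is produced by a finite-state process that walks up and down the input tree. The macro tree transducer~\cite{EV85} (``mtt'') is a recursive program with accumulating parameters, and it is strictly more expressive, see~\cite{FV98}. One would like to recognize those mtts for which the additional power is not needed.

Gallot, Maneth, Nakano, and Peyrat~\cite{GMNP} state the decidability of this question as an open problem. It motivates their decision procedure for linear size-to-height increase, a property that every att has. We settle the problem: \emph{it is undecidable whether the translation of an mtt can be realized by an att}. Growth of the output plays no role in this, because our mtts only output the constants $0$ and $1$. Throughout, ``att'' means the model of Knuth and F\"ul\"op. The variant of the question in which the att may use regular look-ahead or look-around is not settled here.

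An att with outputs $0$ and $1$ is a deterministic tree-walking automaton~\cite{AU71}. Boja\'nczyk and Colcombet showed that these are weaker than nondeterministic tree-walking automata~\cite{BC06}, which in turn do not accept all regular tree languages~\cite{BC08}. To our knowledge it has been open whether the weakest of the three classes has a decidable membership problem. We show that \emph{it is undecidable whether a regular tree language is accepted by a deterministic tree-walking automaton}, even if the language is given by a nondeterministic one.

A small example explains the idea. The following rules evaluate Boolean formulas. In a pair $(j,\alpha)$, the number $j$ denotes the edge to the $j$-th child, or the edge to the parent if $j=0$. The attribute $\ev$ moves down, and the attributes $\at$ and $\af$ move up.
\[
\begin{array}{rlll}
\vee:\ \ & (0,\ev)\to(1,\ev)\qquad & (1,\at)\to(0,\at)\qquad & (1,\af)\to(2,\ev)\\
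 & & (2,\at)\to(0,\at) & (2,\af)\to(0,\af)\\
\True:\ \ & (0,\ev)\to(0,\at) & \multicolumn{2}{l}{\False:\ \ (0,\ev)\to(0,\af)}
\end{array}
\]
On the input $\vee(\False,\True)$, with root $\varepsilon$ and leaves $1$ and $2$, the walk is
\[
(\varepsilon,\ev)\Rightarrow(1,\ev)\Rightarrow(1,\af)\Rightarrow(2,\ev)\Rightarrow(2,\at)\Rightarrow(\varepsilon,\at).
\]
The automaton remembers nothing while it is inside a subformula. On its return, it has to work out the next step from its position and the value just computed.

Now consider a gate that computes
\[
(\varphi_0\vee\varphi_i)\wedge\bigwedge\nolimits_{j\in\{1,2,3\}\setminus\{i\}}\varphi_j\wedge(\text{the certificates of the gate are valid}).
\]
The index $i\in\{1,2,3\}$ is determined by the certificates. A certificate is a padded derivation tree of one of two context-free grammars, with nonterminals encoded so that a deterministic walk cannot read them. A nondeterministic walk can verify a certificate, and \emph{valid} means that this verification succeeds when its choices are dictated by further subformulas.

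Suppose that a regular word language separates the two context-free languages. Then the automaton can predict $i$ from the yields of the certificates, as often as it needs to. A wrong prediction is harmless, since then a certificate is invalid and the gate is false for every $i$. If there is no separator, the automaton could still learn $i$ by evaluating the subformulas that dictate the verification. We prove that this cannot help. We represent an arbitrary automaton by wires, and find two wires of $\varphi_0$ such that one of them must lead to $\varphi_i$ without meeting any of those subformulas. The destinations of such wires do not depend on $i$, so two wires would need three destinations.

The closest earlier result is due to Boja\'nczyk~\cite{Boj17}: it is undecidable whether two regular tree languages can be separated by a deterministic tree-walking automaton. His proof builds on a technique of Kopczy\'nski~\cite{Kop16}. A separator may answer arbitrarily outside the two languages, whereas an automaton that defines a language has no such freedom. Our gates create this freedom inside a single language. We reuse the padded derivation trees of~\cite{Boj17}, and the Rotation Lemma and the encoding of information by tree shape from~\cite{BC06}; we prove the versions that we need. Our wires come from Sipser's traversal of configuration trees~\cite{Sip80}, see also~\cite{MSS06,KO20}. The new ingredients are the gates and the lower bound in Lemma~\ref{lm:direct}.

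For other target classes there are positive results. It is decidable whether an att with monadic output can be realized by a top-down transducer with look-ahead~\cite{MV23}, and look-ahead removal is decidable for certain top-down transducers~\cite{EMS13}. Restrictions on mtts that characterize attributed translations are given in~\cite{HM22}. Our theorem shows that no such restriction can be reached by an algorithm that also recognizes the mtts for which this is impossible.

\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$ and $T_\Sigma$ for the set of trees over the ranked alphabet $\Sigma$. The root of a tree is $\varepsilon$, and the $j$-th child of a node $u$ is $uj$. By convention $u0=u$.

\subsection{Contexts and Separability}

A \emph{$k$-context} is a tree over $\Sigma$ and the nullary parameters $y_1,\dots,y_k$ in which each parameter occurs exactly once. Trees are $0$-contexts. We write $C[D_1,\dots,D_k]$ for the result of substituting $D_j$ for $y_j$, and $CD$ for $C[D]$ if $k=1$.

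Two word languages $K_1,K_2$ are \emph{separable} if some regular language contains $K_1$ and is disjoint from $K_2$.

\begin{proposition}[\cite{SW76,Hun82}]\label{prop:sep}
It is undecidable whether the languages of two given context-free grammars are separable.
\end{proposition}

Prefixing both languages with a letter does not affect separability. We may therefore assume that neither contains the empty word and that both grammars are in Chomsky normal form.

\subsection{Macro and Attributed Tree Transducers}

An \emph{mtt} has ranked states, among them an initial state of rank $0$. For each state $q$ of rank $m$ and each input symbol $\sigma$ of rank $k$ it has exactly one rule $\langle q,\sigma(x_1,\dots,x_k)\rangle(y_1,\dots,y_m)\to\zeta$. The tree $\zeta$ is built from output symbols, the parameters $y_1,\dots,y_m$, and calls $\langle q',x_j\rangle(\dots)$. The translation is obtained by rewriting, see~\cite{EV85}.

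An \emph{att} with input alphabet $\Sigma$ and output alphabet $\Delta$ has disjoint finite sets $S$ and $I$ of synthesized and inherited attributes, and an initial attribute $s_0\in S$. The \emph{entries} and \emph{exits} of a symbol of rank $k$ are
\[
\In_k=(\{0\}\times S)\cup([k]\times I),\qquad \Out_k=(\{0\}\times I)\cup([k]\times S).
\]
For each symbol and each of its entries there is one rule, whose right-hand side is a tree over $\Delta$ and $\Out_k$. For each $i\in I$ there is one \emph{root rule}, whose right-hand side is a tree over $\Delta$ and $\{0\}\times S$.

An \emph{instance} on an input tree is a pair $(u,\alpha)$ of a node and an attribute. At the node $u$, the entry or exit $(j,\alpha)$ stands for the instance $(uj,\alpha)$. Each instance is rewritten by the rule of the unique node at which it is an entry, except that inherited instances at the root are rewritten by the root rules. The output is the normal form of $(\varepsilon,s_0)$, if it exists. An att is \emph{noncircular} if no instance depends on itself, on any input tree.

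Definitions in the literature differ on whether noncircularity is required and whether root rules may contain attributes. We call an att \emph{classical} if it is noncircular and its root rules contain no attributes. The atts we construct are classical and our lower bound holds for all atts, so our results apply to each variant.

A \emph{deterministic tree-walking automaton} (dtwa) is an att whose output alphabet consists of the constants $0$ and $1$. Each right-hand side is then an exit or an \emph{answer} $0$ or $1$. A tree is accepted if its output is $1$. A \emph{nondeterministic} tree-walking automaton (twa) may have several rules per entry, and accepts if some run answers $1$. These definitions are equivalent to the usual ones, in which the automaton may stay at a node and may read its child number: stay moves can be composed, and the child number is found by stepping up and down again. We describe automata as programs with finite memory. A \emph{traversal} is a left-to-right depth-first traversal.

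\begin{proposition}[\cite{AU71}, see also~\cite{BC08}]\label{prop:reg}
From a twa one can construct a bottom-up tree automaton that accepts the same language.
\end{proposition}

For $L\subseteq T_\Sigma$, let $\chi_L$ be the translation that maps the trees in $L$ to $1$ and all other trees to $0$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lm:chi}
(1)~From a bottom-up tree automaton for $L$ one can construct an mtt with two states that realizes $\chi_L$.
(2)~If an att realizes $\chi_L$, then a dtwa with the same attributes accepts $L$.
\end{lemma}

\section{Diagrams of Tree-Walking Automata}

Different runs of a dtwa may merge. In this section we replace runs by strands, which neither merge nor branch, and determine how the strands pass through a binary context.

A \emph{diagram} has \emph{ports} $0,\dots,k$, each with a finite set of \emph{wires}. It partitions the set of all pairs (port, wire) into two-element sets, called \emph{links}. It is a \emph{$k$-diagram over $W$} if every port has the wire set $W$.

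To substitute a diagram $\delta'$ at a port $j\geq1$ of $\delta$, we identify this port with port $0$ of $\delta'$, which must have the same wires. After any number of such identifications the links form disjoint paths, called \emph{strands}, and cycles, called \emph{loops}. The resulting diagram links the two ends of each strand and forgets the loops. Substitution is associative. We write it as $\delta(\delta_1,\dots,\delta_k)$, with a dot for a port that is left open, and as $\delta\delta'$ if $k=1$. The $1$-diagrams over $[h]$ form a finite monoid $B_h$, the Brauer monoid~\cite{Bra37}.

The \emph{width} of a diagram with ports $0$ and $1$ is the number of its links that join the two ports. The width of a product is at most the width of each factor. If all links join the two ports, the diagram is a \emph{permutation}. We use the following observation several times.
\begin{quote}
$(*)$ If $\delta$ is a permutation and $\xi$ is a $0$-diagram, then each strand of $\delta\xi$ contains exactly one link of $\xi$, and no link of $\xi$ lies on a loop.
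\end{quote}

A \emph{wiring} $d$ of $\Sigma$ assigns a $k$-diagram over a fixed set $W$ to each symbol of rank $k$. By substitution it assigns a $k$-diagram $d(C)$ to each $k$-context $C$, where $d(y_1)$ is the identity.

\subsection{Construction of the Diagrams and an Example}

\begin{lemma}\label{lm:wiring}
For every dtwa there is a wiring $d$ such that the acceptance of a tree $t$ depends only on $d(t)$.
\end{lemma}
\begin{proof}
Using a new inherited attribute that walks to the root, we may assume that only root rules answer $1$. Let $b_t(s)=i$ if the instance $(\varepsilon,s)$ leads to $(\varepsilon,i)$ without the use of root rules. Acceptance of $t$ depends only on the partial function $b_t:S\to I$.

Let $W=(S\cup I)\times\{0,1\}$. Each entry or exit $c$ of a symbol $\sigma$ then has two copies $c^0,c^1$ among the pairs (port, wire). Let $c$ be an exit, and let $c_1,\dots,c_m$ be the entries whose right-hand side is $c$. The diagram $d(\sigma)$ contains the links
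\[
\{c^0,c_1^0\},\ \{c_1^1,c_2^0\},\ \dots,\ \{c_{m-1}^1,c_m^0\},\ \{c_m^1,c^1\},
\]
or the link $\{c^0,c^1\}$ if $m=0$. For an entry $c$ whose right-hand side is an answer, it contains $\{c^0,c^1\}$. Every copy lies in exactly one link.

Put together the diagrams of all nodes of $t$, and add a link $\{c^0,c^1\}$ for each synthesized instance $c$ at the root. Fix $o=(\varepsilon,i)$ with $i\in I$, and disregard the root rules. Each instance has at most one successor and $o$ has none. So the instances that lead to $o$ form a finite tree under the predecessor relation.

For an instance $c$ in this tree, start at $c^0$ and follow the link of the node at which $c$ is an exit, or the added link. By induction on the tree, this path reaches $c^1$ after visiting exactly the copies of the instances that lead to $c$. Indeed, it goes to $c_1^0$, from there by induction to $c_1^1$, then to $c_2^0$, and so on. Hence $b_t(s)=i$ if and only if the path from $o^0$ uses the added link of $(\varepsilon,s)$. This can be read off from $d(t)$.
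\qed
\end{proof}

For the rules in the Introduction, the construction gives six wires and
\begin{align*}
d(\True)&=\{\{\at^0,\ev^0\},\{\ev^1,\at^1\},\{\af^0,\af^1\}\},\\
d(\False)&=\{\{\af^0,\ev^0\},\{\ev^1,\af^1\},\{\at^0,\at^1\}\}.
\end{align*}
The diagram $d(\vee)$ has three links between ports $1$ and $2$. They join $(1,\af)^0$ with $(2,\ev)^0$, $(1,\af)^1$ with $(2,\ev)^1$, and $(1,\at)^1$ with $(2,\at)^0$. Thus, if the first argument is false, each of its links has one end that is wired directly to the second argument. Lemma~\ref{lm:direct} will show that a trace of this behavior is present in every automaton that evaluates our formulas.

\subsection{Reduced Diagrams and Series Form}

An automaton may have many wires that carry nothing through deep contexts. We remove them by inserting a context $E$ of small width.

\begin{lemma}\label{lm:reduce}
Let $d$ be a wiring and let $E$ be a $1$-context such that $d(E)$ has width $\rho$. One can assign to each $k$-context $C$ a $k$-diagram $r(C)$ over $[\rho]$, its \emph{reduced diagram}, such that the following hold.
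\begin{enumerate}
\item[(1)] $d(C)$ determines $r(C)$, and for a tree $t$, $r(t)$ determines $d(Et)$.
\item[(2)] Substituting $ED$ for $y_j$ in $C$ amounts to substituting $r(D)$ at port $j$ of $r(C)$.
\item[(3)] For a $1$-context $C$, the diagrams $r(C)$ and $d(ECE)$ have the same width.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the $\rho$ links of $d(E)$ that join the two ports. This gives $d(E)=\kappa\lambda$, where port $1$ of $\kappa$ and port $0$ of $\lambda$ have the wire set $[\rho]$, and both factors have width $\rho$. Define $r(C)=\lambda\,d(C)(\kappa,\dots,\kappa)$. Then (1) holds because $d(Et)=\kappa\,r(t)$, and (2) holds by associativity. Finally, $d(ECE)=\kappa\,r(C)\,\lambda$ consists of a renamed copy of $r(C)$ and of links that stay within one port. This proves~(3).
\qed
\end{proof}

The next lemma says that a binary diagram which is transparent in both arguments connects them in series.

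\begin{lemma}\label{lm:series}
Let $\gamma$ be a $2$-diagram and $\nu$ a $0$-diagram over $W$ such that $\gamma(\cdot,\nu)$ and $\gamma(\nu,\cdot)$ are permutations. Let $h=|W|/2$. At each of the three ports, the wires can be named $a^-,a^+$ $(a\in[h])$ so that $\nu$ has the links $\{a^-,a^+\}$ at ports $1$ and $2$, and the links of $\gamma$ are
\[
\lin_a=\{(0,a^-),(1,a^-)\},\quad \lmid_a=\{(1,a^+),(2,a^-)\},\quad \lout_a=\{(2,a^+),(0,a^+)\}.
\]
\end{lemma}
\begin{proof}
By $(*)$, each of the $h$ strands of $\gamma(\nu,\nu)$ contains exactly one link of each copy of $\nu$. It therefore contains exactly three links of $\gamma$, and this accounts for all $3h$ of them. Number the strands, and orient each so that it meets port $1$ before port $2$. Strand $a$ then passes through two wires of each port. Name the earlier one $a^-$ and the later one $a^+$.
\qed
\end{proof}

The naming at port $j$ turns a $0$-diagram $\xi$ over $W$ into an element $\iota_j(\xi)$ of $B_h$: read $a^-$ as wire $a$ of port $0$, and $a^+$ as wire $a$ of port $1$. The three maps $\iota_j$ are bijections onto $B_h$, and
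\begin{equation}\label{eq:series}
\iota_0(\gamma(\xi,\eta))=\iota_1(\xi)\,\iota_2(\eta),\qquad \iota_1(\nu)=\iota_2(\nu)=1 .
\end{equation}
As a first application we obtain a form of the Rotation Lemma of~\cite{BC06}.

\begin{lemma}\label{lm:rotation}
Let $d$ be a wiring of an alphabet $\Sigma$ that contains a binary symbol $g$ and a constant $0$. There are a $1$-context $E$ and a $2$-context $P$ over $\{g,0\}$, with $y_1$ to the left of $y_2$ in $P$, and a map $\mu$ from $T_\Sigma$ to a finite monoid, such that $\mu(P[s,t])=\mu(s)\mu(t)$, and $\mu(s)=\mu(t)$ implies $d(Es)=d(Et)$.
\end{lemma}
\begin{proof}
Among the $1$-contexts over $\{g,0\}$ choose $E$ with $d(E)$ of minimal width. By Lemma~\ref{lm:reduce}(3), the reduced diagram of each of these contexts is a permutation. So Lemma~\ref{lm:series} applies to $\gamma=r(g(y_1,y_2))$ and $\nu=r(0)$. Let $\mu(t)=\iota_0(r(t))$. The second claim follows from Lemma~\ref{lm:reduce}(1).

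Let $U_1=g(Ey_1,E0)$ and $U_2=g(E0,Ey_1)$. By~\eqref{eq:series} we have $r(U_jt)=u_j(r(t))$, where $u_j=\iota_0^{-1}\circ\iota_j$. Both $u_j$ are bijections of a finite set, so $u_1^m=u_2^m=\mathrm{id}$ for some $m\geq1$. Let $P=g(EU_1^{m-1}y_1,\,EU_2^{m-1}y_2)$. Then
\[
\mu(P[s,t])=\iota_1(u_1^{-1}(r(s)))\,\iota_2(u_2^{-1}(r(t)))=\mu(s)\mu(t).\tag*{\qed}
\]
\end{proof}

Let $\tau$ be a tree built from $g$ and constants, with leaves $a_1,\dots,a_m$ from left to right. Its \emph{expansion} is obtained by replacing each $g$ by $P$ and putting $E$ on top. By the lemma, the diagram of the expansion depends only on $\mu(a_1)\cdots\mu(a_m)$, and not on the shape of $\tau$.

\section{Tree-Walking and Attributed Definability}

Fix two context-free grammars in Chomsky normal form over a terminal alphabet $A$. Assume that their sets of nonterminals are disjoint, and let $X_1,X_2$ be their start symbols and $K_1,K_2$ their languages. We construct a tree language $L$ that is accepted by a dtwa if and only if $K_1$ and $K_2$ are separable.

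Let $G$ be the union of the two grammars, extended by a nonterminal $Z$, the production $Z\to\varepsilon$, and the productions $X\to XZ$ and $X\to ZX$ for all nonterminals $X$, including $Z$. In $G$ the symbol $X_i$ still derives $K_i$. We identify the nonterminals of $G$ with the numbers in $[n]$.

\subsection{Construction of the Language}

A \emph{code} is a tree over a binary symbol $g$ and the constants $0,1,\dots,2n$. It is \emph{proper} if its nonzero leaves are $1,\dots,2n$ from left to right. A \emph{cluster} of a proper code is the set of nonzero leaves of one of its subtrees. Two sets \emph{overlap} if they intersect and neither contains the other. Two clusters of the same code never overlap. A code \emph{encodes} $X\in[n]$ if it is proper and $\{X,\dots,X+n\}$ is a cluster. These $n$ intervals overlap pairwise, so a code encodes at most one nonterminal.

\emph{Skeletons} are the trees $f(c,s,s')$, $a(c)$, and $\square(c)$, where $c$ is a code, $s$ and $s'$ are skeletons, and $a\in A$. The nodes labeled $f$, $a$, or $\square$ are the \emph{main nodes}. They form a binary tree in which every node has a code. The \emph{yield} of a skeleton is the word formed by its labels in $A$, from left to right.

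A skeleton is \emph{correct} if all its codes encode nonterminals, and these turn the tree of main nodes into a derivation tree of $G$ with root $X_1$ or $X_2$. Here a node labeled $a$ applies a production $X\to a$, and a node labeled $\square$ applies $Z\to\varepsilon$. The \emph{type} of a skeleton is $1$ if the code of its root encodes $X_1$, and $2$ otherwise. Thus a correct skeleton of type $i$ has its yield in $K_i$.

\begin{lemma}\label{lm:verifier}
(1)~One can construct a twa $V$ that accepts a skeleton if and only if it is correct. It has at most two rules per entry, its root rules are answers, and on a skeleton it has no infinite run from any instance.
(2)~There is a nondeterministic walking procedure that starts and ends at the root of a skeleton, such that every run either fails or returns the type of the skeleton, and some run does not fail.
\end{lemma}
\begin{proof}
At a main node, a \emph{probe} traverses the code of this node twice. The first traversal checks that the code is proper. The second omits one subtree, chosen by a binary decision at each node that it enters, and records which of the leaves $1,\dots,2n$ it has not seen. It fails if it has omitted nothing. A probe ends at the node where it began, and it can return exactly the clusters of the code.

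(1)~To read the nonterminal of a main node, $V$ runs a probe and rejects unless the result is an interval $\{X,\dots,X+n\}$. It first reads and checks the nonterminal at the root. Then it traverses the main nodes. On first reaching one, it reads its nonterminal and those of its main children, and checks the production. It accepts on leaving the root at the end of this traversal, and rejects in every situation that the program does not provide for. Traversals only move forward, and each main node triggers a fixed finite sequence of probes. So there is no infinite run.

(2)~Let $J=\{X_1,\dots,X_1+n\}$. Run a probe at the root. Return $2$ if the code is not proper or if the cluster overlaps $J$, return $1$ if the cluster is $J$, and fail otherwise. Every returned value is correct. Suppose that the code is proper and $J$ is not a cluster, and take the lowest node whose cluster contains $J$. The clusters of both its children meet $J$ without containing it, and one of them has an element outside $J$. That cluster overlaps $J$, so some run does not fail.
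\qed
\end{proof}

We give each entry of $V$ exactly two rules, possibly equal, and call them its \emph{true rule} and its \emph{false rule}. For each symbol $\sigma$ that occurs in skeletons we introduce a symbol $\hat\sigma$. It has the children of $\sigma$, followed by one \emph{advice child} for each entry of $V$ at $\sigma$.

\begin{definition}\label{df:formulas}
\emph{Formulas} and \emph{certificates} are defined by simultaneous induction. A certificate is obtained from a skeleton by replacing each label $\sigma$ by $\hat\sigma$ and attaching formulas as advice children. Its \emph{type} is the type of this skeleton. It is \emph{valid} if $V$ accepts the skeleton when, at each node and entry, it takes the true or the false rule according to the value of the corresponding advice child.

The constants $\True$ and $\False$ are formulas, with values true and false. If $\varphi_0,\dots,\varphi_3$ are formulas and $T,T'$ are certificates, then $\gate(\varphi_0,\varphi_1,\varphi_2,\varphi_3,T,T')$ is a formula. With $i=\type(T)+\type(T')-1$, its value is
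\[
(\varphi_0\vee\varphi_i)\wedge\bigwedge\nolimits_{j\in[3]\setminus\{i\}}\varphi_j\wedge(T\text{ is valid})\wedge(T'\text{ is valid}).
\]
Finally, $L=\{\#(\varphi)\mid\varphi\text{ is a true formula}\}$, where $\#$ is a new unary symbol.
\end{definition}

The skeleton of a valid certificate is correct. Conversely, every correct skeleton becomes a valid certificate under suitable advice, because a run of $V$ never repeats an instance.

A \emph{formula context} is a context that becomes a formula when its parameters are replaced by formulas. Types do not depend on advice, so a formula context computes a Boolean function of its parameters.

\subsection{Evaluation of Formulas}

\begin{lemma}\label{lm:upper}
(1)~One can construct a twa that accepts $L$.
(2)~If $K_1$ and $K_2$ are separable, then $\chi_L$ is realized by a classical att.
\end{lemma}
\begin{proof}
Both automata use a \emph{type test}. This procedure starts and ends at a gate, visits only the skeletons of its two certificates, and proposes a type for each of them, and hence an index $i$.

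For~(1) we use Lemma~\ref{lm:verifier}(2), and reject if the procedure fails. For~(2) we fix a regular language that contains $K_1$ and is disjoint from $K_2$. The test traverses the main nodes of a skeleton, and proposes type $1$ if the yield is in this language and type $2$ otherwise. In both cases, repeated tests at the same gate propose the same types, and the proposal for a valid certificate is its actual type.

The automaton checks that the root is labeled $\#$. By one traversal it checks that the subtree below is a formula; this is a condition on pairs of adjacent labels. Back at $\#$ it enters the formula with the attribute $\ev$, and answers according to the attribute $\at$ or $\af$ with which it returns. The rules for $\True$ and $\False$ are those of the Introduction. On entering a gate with $\ev$, the automaton runs the type test and then works through the following list.
\begin{enumerate}
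\item Evaluate $\varphi_0$. If it is true, skip Step~2.
\item Evaluate $\varphi_i$.
\item Evaluate the two formulas $\varphi_j$ with $j\in[3]\setminus\{i\}$, in increasing order of $j$.
\item Check that $T$ is valid, and then that $T'$ is valid.
\end{enumerate}
After a negative result in Steps~2--4 it leaves the gate with $\af$. At the end of the list it leaves with $\at$.

A subformula is always entered with the single attribute $\ev$, so $i$ is forgotten. On returning from $\varphi_j$, however, the automaton knows $j$ and the value of $\varphi_j$. It keeps both in its memory while it repeats the type test, and this determines the next step.

To check a certificate, the automaton simulates $V$ on the skeleton. At each entry of $V$ it evaluates the corresponding advice child. On its return, the child number identifies the entry, and the value selects the rule. When $V$ answers, the automaton carries the answer up to the nearest gate, where the child number tells which certificate was checked.

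By induction on formulas, every run that enters a formula with $\ev$ and does not fail leaves it with the correct value, and some run does not fail. Indeed, if both proposed types are correct, the list evaluates the expression in Definition~\ref{df:formulas}. Otherwise one certificate is invalid, so the gate is false, and the automaton leaves with $\af$ in Step~4 at the latest.

In case~(2) the automaton is deterministic, answers on every input, and never needs a root rule. We let all root rules answer $0$. Noncircularity is verified in the Appendix.
\qed
\end{proof}

\subsection{Correctness Proof for Inseparable Languages}

We first show that the type of a correct skeleton can be hidden from any wiring.

\begin{lemma}\label{lm:hide}
Suppose that $K_1$ and $K_2$ are not separable. For every wiring $d'$ of the skeleton symbols there are correct skeletons $s_1$ of type $1$ and $s_2$ of type $2$ with $d'(s_1)=d'(s_2)$.
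\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:rotation} to the code symbols. For $X\in[n]$ take a binary tree with leaves $1,\dots,2n$ that has a subtree with leaves $X,\dots,X+n$, and let $c_X$ be its expansion. Then $c_X$ encodes $X$, and all the codes $c_X$ have the same diagram.

Now consider binary trees over $f$ and the constants in $A\cup\{\square\}$. Give $f$ the diagram $d'(f(c_X,y_1,y_2))$, and give a constant $a$ the diagram $d'(a(c_X))$. This wiring does not depend on $X$. Apply Lemma~\ref{lm:rotation} to it, with $f$ and $\square$ in the roles of $g$ and $0$. The values $\mu(a)$ for $a\in A$ define a morphism $\bar\mu$ from $A^*$ to a finite monoid. The regular language $\bar\mu^{-1}(\bar\mu(K_1))$ contains $K_1$, so it intersects $K_2$. Hence there are $w_1\in K_1$ and $w_2\in K_2$ with $\bar\mu(w_1)=\bar\mu(w_2)$.

View a derivation tree of $w_i$ in the $i$-th grammar as a binary tree $\tau_i$ with leaves $w_i$, each node of which carries a nonterminal. The expansions of $\tau_1$ and $\tau_2$ have the same diagram. In the expansion of $\tau_i$, give a node the nonterminal $Z$ if it has no leaf from $A$ below it. Otherwise its leaves from $A$ are those of a unique node of $\tau_i$, and we give it the nonterminal of that node. The result is a derivation tree of $G$ with root $X_i$. Attach the code $c_X$ to every node with nonterminal $X$. This gives the required skeletons.
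\qed
\end{proof}

Assume now that a dtwa accepts $L$, and let $d$ be its wiring from Lemma~\ref{lm:wiring}. Formulas with the same diagram have the same value. Among the formula $1$-contexts that compute the identity function, choose $E$ with $d(E)$ of minimal width. Let $r$ be as in Lemma~\ref{lm:reduce}. Parts (3) and~(1) of that lemma give the following.
\begin{enumerate}
\item[(a)] If a formula $1$-context $C$ computes the identity, then $r(C)$ is a permutation.
\item[(b)] Formulas with the same reduced diagram have the same value.
\end{enumerate}
Let $\nu=r(\False)$, and let $\mathcal T$ be the set of reduced diagrams of true formulas. Choose $\theta\in\mathcal T$ with as many links in common with $\nu$ as possible. By~(b) we have $\theta\neq\nu$. Fix a link $\{p,p'\}$ of $\nu$ that is not a link of $\theta$.

A \emph{guarded disjunction} is a formula $k$-context, $k\geq2$, whose value is $y_1\vee y_2$ if all the \emph{guards} $y_3,\dots,y_k$ are true, and is false if exactly one guard is false.

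\begin{lemma}\label{lm:direct}
For every guarded disjunction $H$, the diagram $r(H)$ links $(1,p)$ or $(1,p')$ to a wire of port $2$.
\end{lemma}
\begin{proof}
Let $\gamma=r(H)(\cdot,\cdot,r(\True),\dots,r(\True))$. By Lemma~\ref{lm:reduce}(2), for formulas $\varphi$ and $\psi$ the diagram $\gamma(r(\varphi),r(\psi))$ is the reduced diagram of a formula with value $\varphi\vee\psi$. By~(a), the diagrams $\gamma(\cdot,\nu)$ and $\gamma(\nu,\cdot)$ are permutations. So Lemma~\ref{lm:series} applies, and we use its notation. Let $c\in[h]$ be such that $p$ and $p'$ are named $c^-$ and $c^+$ at port $1$, in some order. It suffices to show that $\lmid_c$ is a link of $r(H)$.

\smallskip\noindent\emph{An idempotent.}
We have $\gamma(\mathcal T,\nu)\subseteq\mathcal T$, so $\iota_1(\mathcal T)\subseteq\iota_0(\mathcal T)$ by~\eqref{eq:series}. The two sets are finite and of the same size, hence equal. In the same way $\iota_2(\mathcal T)=\iota_0(\mathcal T)$. Call this set $\Pi$. It is closed under products, because $\gamma(\mathcal T,\mathcal T)\subseteq\mathcal T$.

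Let $e\in\Pi$ be the idempotent power of $\iota_1(\theta)$. Every link $\{a^-,a^+\}$ of $\iota_1(\theta)$ is also a link of $e$. Links of this form correspond to the links shared with $\nu$, and $\iota_1^{-1}(e)\in\mathcal T$. So by the choice of $\theta$, the element $e$ has no further links of this form. In particular,
\begin{equation}\label{eq:notstraight}
\{c^-,c^+\}\text{ is not a link of }e .
\end{equation}
At each of the ports $1$ and $2$, the element $e$ represents a true formula and the element $1$ represents $\False$. We write $e\cdot1$, $1\cdot e$, and $e\cdot e$ for the three corresponding substitutions into $\gamma$.

\smallskip\noindent\emph{Weights.}
Fix a guard $y_j$. Each link of $\gamma$ is a strand of the substitution that defines $\gamma$. Let its \emph{weight} $\omega$ be the number of links on this strand that belong to the copy of $r(\True)$ at port $j$. Suppose that $y_1$ and $y_2$ are filled with formulas that are not both false, and the other guards with true formulas. Then $H$ computes the identity as a function of $y_j$. By~(a) and $(*)$, in each of $e\cdot1$, $1\cdot e$, and $e\cdot e$, every strand has total weight $1$ and every loop has total weight $0$.

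\smallskip\noindent\emph{The link $\lmid_c$ has weight $0$.}
This is clear if $\lmid_c$ lies on a loop of $e\cdot e$. Otherwise it lies on a strand $\pi$, whose two ends form a link of $ee=e$. This link is not of the form $\{a^-,b^-\}$, for then the first factor $e$ would join these two wires and $\pi$ would contain no link $\lmid$. Symmetrically, it is not of the form $\{a^+,b^+\}$.

So the link is $\{a^-,b^+\}$ for some $a,b\in[h]$. Both factors contain this link. Therefore the links of $\gamma$ on $\pi$ begin with $\lin_a,\lmid_b$ and end with $\lmid_a,\lout_b$. If $a=b$, then $\lmid_a$ is the only link $\lmid$ on $\pi$. This gives $c=a$ and contradicts~\eqref{eq:notstraight}. Hence $a\neq b$.

Put $m=\omega(\lin_a)+\omega(\lout_b)$. The strands that start with $\lin_a$ in $e\cdot1$, in $1\cdot e$, and in $e\cdot e$ give
\[
m+\omega(\lmid_b)=1,\qquad m+\omega(\lmid_a)=1,\qquad m+\sum\nolimits_{\lmid_z\text{ on }\pi}\omega(\lmid_z)=1 .
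\]
The sum contains both $\lmid_a$ and $\lmid_b$, so $m=0$ is impossible. Thus $m=1$, and every term of the sum is $0$. In particular $\omega(\lmid_c)=0$.

\smallskip
This holds for every guard. So the strand that makes up $\lmid_c$ meets no guard, and is a single link of $r(H)$.
\qed
\end{proof}

\begin{lemma}\label{lm:lower}
If $K_1$ and $K_2$ are not separable, then no dtwa accepts $L$.
\end{lemma}
\begin{proof}
Suppose that a dtwa accepts $L$, and let $d$, $E$, $r$, $\nu$, $p$, and $p'$ be as above. Define a wiring of the skeleton symbols by
\[
d'(\sigma)=d(\hat\sigma(y_1,\dots,y_k,E\False,\dots,E\False)),
\]
where $k$ is the rank of $\sigma$. Let $s_1$ and $s_2$ be given by Lemma~\ref{lm:hide}.

For each $s_l$ choose an inclusion-minimal set of advice positions such that the certificate is valid when exactly these positions hold true formulas. Let $T_l$ be the certificate over $s_l$ with parameters at these positions and with $E\False$ at all other advice positions. By minimality, $T_l$ is invalid if exactly one of its parameters is false. Renaming parameters apart, define
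\begin{align*}
H_1&=\gate(z_0,z_1,z_2,z_3,T_1,T_1),\\
H_2&=\gate(z_0,z_1,z_2,z_3,T_1,T_2),\\
H_3&=\gate(z_0,z_1,z_2,z_3,T_2,T_2),
\end{align*}
where $z_0,\dots,z_3$ are further parameters. The gate of $H_i$ has index $i$. So $H_i$ is a guarded disjunction of $z_0$ and $z_i$, with all other parameters as guards. By Lemma~\ref{lm:direct}, the diagram $r(H_i)$ links wire $p$ or $p'$ of port $z_0$ to a wire of port $z_i$.

Now substitute $E\False$ for all parameters inside the certificates. By Lemma~\ref{lm:reduce}(2) this substitutes $\nu$ at the corresponding ports of $r(H_i)$, which does not affect the link just found. The certificates now have the diagrams $d'(s_1)=d'(s_2)$. So the three resulting contexts have the same diagram, and hence the same reduced diagram. In this one diagram, the two wires $p,p'$ of port $z_0$ are linked to three different ports $z_1,z_2,z_3$. This is a contradiction.
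\qed
\end{proof}

Lemmas~\ref{lm:upper} and~\ref{lm:lower} show that the effectively given language $L$ is accepted by a dtwa if and only if $K_1$ and $K_2$ are separable. With Propositions~\ref{prop:sep} and~\ref{prop:reg} we obtain the first main result.

\begin{theorem}\label{th:twa}
It is undecidable whether a given regular tree language is accepted by a deterministic tree-walking automaton. This holds even if the language is given by a nondeterministic tree-walking automaton.
\end{theorem}

\begin{theorem}\label{th:mtt}
(1)~It is undecidable whether the translation of a given mtt can be realized by an att, and likewise by a classical att. This holds even for mtts with two states and with outputs in $\{0,1\}$.
(2)~If such an att exists, its minimal number of attributes is not bounded by any computable function of the size of the mtt.
\end{theorem}
\begin{proof}
(1)~By Lemma~\ref{lm:upper}(1), Proposition~\ref{prop:reg}, and Lemma~\ref{lm:chi}(1), we can construct such an mtt for $\chi_L$. If $K_1$ and $K_2$ are separable, then a classical att realizes $\chi_L$ by Lemma~\ref{lm:upper}(2). Otherwise no att does, by Lemmas~\ref{lm:chi}(2) and~\ref{lm:lower}.

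(2)~Suppose that there were a computable bound. By Lemma~\ref{lm:chi}(2), it would also bound the number of attributes of some dtwa for $L$, whenever $K_1$ and $K_2$ are separable. There are finitely many such dtwas, and each can be compared with $L$ by Proposition~\ref{prop:reg}. This would decide separability.
\qed
\end{proof}

\section{Conclusions}

No algorithm decides whether a macro tree transducer can be replaced by an attributed tree transducer, or whether a tree-walking automaton can be determinized. The translations $\chi_L$ are also realized by top-down transducers with regular look-ahead, and they are MSO definable. So attributed definability is undecidable for these classes too, and it is undecidable whether the look-ahead of an att can be removed. In particular, no decidable growth condition on mtts characterizes the attributed translations.

Two related problems remain open. The first is definability by an att with regular look-around~\cite{BE00}; our translations lie in that class trivially. The second is whether one can decide if a regular tree language is accepted by a \emph{nondeterministic} tree-walking automaton. The construction with gates may be useful there, but it would need a replacement for Lemma~\ref{lm:wiring}, which relies on determinism.

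\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lm:chi}}

(1)~This is the usual simulation of look-ahead by parameters~\cite{EV85}. Take a deterministic bottom-up automaton for $L$ with state set $[m]$ and transition functions $h_\sigma$. For $\sigma$ of rank $k$ and $0\leq j<k$ define
\begin{align*}
\zeta_\sigma(p_1,\dots,p_k)&=y_{h_\sigma(p_1,\dots,p_k)},\\
\zeta_\sigma(p_1,\dots,p_j)&=\langle q,x_{j+1}\rangle(\zeta_\sigma(p_1,\dots,p_j,1),\dots,\zeta_\sigma(p_1,\dots,p_j,m)).
\end{align*}
The state $q$ has rank $m$ and the rules $\langle q,\sigma(x_1,\dots,x_k)\rangle(y_1,\dots,y_m)\to\zeta_\sigma()$. By induction on $t$, it translates $t$ to $y_p$, where $p$ is the state that the automaton reaches on $t$. The initial state has the same right-hand sides, with $y_p$ replaced by $1$ if $p$ is accepting and by $0$ otherwise.

(2)~A derivation whose result is a single constant uses only right-hand sides that are a single exit or that constant. Replace every right-hand side that is neither an exit nor the constant $1$ by $0$. This gives a dtwa for $L$.
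\qed

\subsection*{Proof of Noncircularity in Lemma~\ref{lm:upper}(2)}

We let the automaton answer $0$ in every situation that its program does not provide for. Each move also carries the label of the node that is being left and the number of the edge, and the automaton answers $0$ on crossing an edge whose labels violate the syntax of $\#(\varphi)$. A cycle of instances therefore uses only well-formed edges. The part of the input that it visits can be completed to a tree $\#(\varphi)$ with $\varphi$ a formula, so it suffices to exclude cycles on such trees.

The initial traversal only moves forward, and it is never resumed once the evaluation has begun. When the evaluation returns to $\#$, the automaton answers. So a cycle would belong to the evaluation and lie within a formula. Take the smallest such formula; its root is a gate. The cycle enters a proper subformula only with $\ev$, and then returns with the value of that subformula.

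Suppose that the cycle does not visit the gate. After deleting its excursions into subformulas, we obtain an infinite run on one skeleton. This is a run of $V$, of the traversal in a type test, or of the walk up to the gate, and none of these has an infinite run.

Suppose that the cycle visits the gate. None of the procedures just listed can run forever, so each procedure on the cycle is executed from its beginning. All type tests on the cycle thus propose the same index $i$. The automaton then proceeds strictly forward in the list of steps for this $i$, and cannot return to an earlier instance. So there is no cycle.
\qed

\end{document}
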